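\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\subd}{subd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sec}{Sec}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{Bounds on initial ideals via the component of weight zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balla, Corey, Makhlin and Schleis placed every initial ideal of a homogeneous ideal between two ideals built from regular subdivisions. We obtain both bounds at once by reading the definition of an initial ideal in weight zero. The argument treats all cells alike and gives an equality on each of them. With this equality, the description of the bounds as a colimit and a limit reduces to gluing functions. The subfan structure of the weights for which a bound is exact follows by applying the bounds to themselves.
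\end{abstract}

\maketitle

\section*{Introduction}

A weight vector degenerates a polynomial ideal to an initial ideal, and it cuts a point configuration into the cells of a regular subdivision. The first construction belongs to Gr\"obner theory, for which we refer to~\cite{Stu}. The second belongs to polyhedral geometry and is treated in~\cite{GKZ,DRS}.

The two were first compared for particular varieties. For a toric ideal, the radical of an initial ideal can be read off from a regular subdivision, by work of Sturmfels~\cite[Chapter~8]{Stu} and Zhu~\cite{Zhu}. For the very affine Grassmannian, Corey~\cite{Cor} embedded each initial degeneration into a limit of matroid strata indexed by a subdivision of the hypersimplex. Balla, Corey, Makhlin and Schleis~\cite{BCMS} then found a setting that covers every homogeneous ideal. The purpose of this note is to give a simpler proof of their main result, Theorem~\ref{A}, and of its companions, Theorems~\ref{B} and~\ref{C}.

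Let $I$ be a homogeneous ideal in $S=\bC[x_e]_{e\in E}$, where $E$ is a nonempty finite set. The weights for which $I$ is homogeneous form a subspace $\cL(I)\subseteq\bR^E$, and the coordinate functions on this subspace form a point configuration $\cA(I)$ labeled by $E$. Fix $w\in\bR^E$, and let $\Theta$ and $\Theta^*$ be the regular subdivisions of $\cA(I)$ induced by $w$ and $-w$. We regard their cells as subsets of $E$. For $\Delta\subseteq E$, write $\bC[\Delta]=\bC[x_e]_{e\in\Delta}\subseteq S$ and let $\rho_\Delta\colon S\to\bC[\Delta]$ set the other variables to zero. Define
\begin{equation}\label{eq:bounds}
I_\Delta=\rho_\Delta(I),\qquad I^\Delta=I\cap\bC[\Delta],\qquad
I_w=\sum_{\Delta\in\Theta}S\,I_\Delta,\qquad
I^w=\bigcap_{\Delta\in\Theta^*}\rho_\Delta^{-1}(I^\Delta).
\end{equation}

\begin{mainthm}[cf.\ Theorem~\ref{thm:bounds}]\label{A}
Every weight $w$ satisfies $I_w\subseteq\init_wI\subseteq I^w$.
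\end{mainthm}

Next, put $R_\Delta=\bC[\Delta]/I_\Delta$ and $R^\Delta=\bC[\Delta]/I^\Delta$. Let $\widehat R_\Delta$ be obtained from $R_\Delta$ by adjoining a free variable for each point of the configuration that lies in the convex hull of $\Delta$ but in no cell of $\Theta$. Thus $\widehat R_\Delta=R_\Delta$ when the cells cover $E$.

\begin{mainthm}[cf.\ Theorems~\ref{thm:colimit} and~\ref{thm:limit}]\label{B}
In the category of commutative unital $\bC$-algebras, the natural maps give isomorphisms
\[
S/I_w\cong\varinjlim_{\Delta\in\Theta}\widehat R_\Delta
\qquad\text{and}\qquad
S/I^w\cong\varprojlim_{\Delta\in\Theta^*}R^\Delta .
\]
\end{mainthm}

Finally, let $\Omega(I)=\{w: I_w=\init_wI\}$ and $\Omega^*(I)=\{w: I^w=\init_wI\}$, and let $\Sec\cA(I)$ be the secondary fan.

\begin{mainthm}[cf.\ Theorem~\ref{thm:subfans}]\label{C}
There are subfans of $\Sec\cA(I)$ and $-\Sec\cA(I)$ with supports $\Omega(I)$ and $\Omega^*(I)$, respectively.
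\end{mainthm}

In~\cite{BCMS} the two inclusions of Theorem~\ref{A} are proved separately, each in two steps. The ideal of a cell is first compared with those of its faces (Propositions~3.1 and~3.8 there). This reduces the problem to maximal cells, which are then treated by shifting the weight (Propositions~3.2 and~3.9). We replace these four propositions by the single Proposition~\ref{prop:key}: the ideal attached to any cell of either subdivision \emph{equals} the weight zero component of $\init_wI$ for a shifted weight. No reduction to maximal cells is needed, and the comparisons with faces become consequences.

The original proof of Theorem~\ref{A} is not long, and much of the saving comes afterwards. The equality places all the rings $R_\Delta$ and $R^\Delta$ inside $S/\init_wI$. One monomial basis of this ring then computes the limit, in place of the sections and successive corrections of \cite[Theorem~4.6]{BCMS}. For Theorem~\ref{C}, we apply Theorem~\ref{A} to the bounds themselves, which removes the four preparatory statements \cite[5.1, 5.2, 5.6, 5.7]{BCMS}.

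Several ingredients are borrowed. The shift of the weight comes from~\cite{BCMS}, and it appears for Pl\"ucker relations in \cite[Section~3]{Cor}. The use of Hilbert functions in Theorem~\ref{C} is also from~\cite{BCMS}, and our proof for the colimit is a condensed form of theirs. The description of cells by inequalities is standard, see \cite[Chapter~8]{Stu}. The rings of faces occur as retracts of a toric face ring in \cite[Proposition~2.6]{BKR}, and Brun and R\"omer \cite[Theorem~4.1]{BR} compute limits of algebras with straightening laws by matching coefficients of standard monomials. No result of these papers is assumed below. We do not revisit the very affine results or the appendices of~\cite{BCMS}.

\section{Subdivisions and initial ideals}

In this section we write out the two basic definitions in the form in which they will be used. Fix a subspace $L\subseteq\bR^E$ containing $\one=(1,\dots,1)$. A polynomial or an ideal is \emph{$L$-homogeneous} if it is homogeneous for every weight in $L$. From now on $I$ is any $L$-homogeneous ideal. The statements in the introduction are the case $L=\cL(I)$.

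\subsection{Regular subdivisions}

Let $A=(a_e)_{e\in E}$ be the configuration in $L^*$ given by $a_e(u)=u_e$. The \emph{cells} of the regular subdivision $\subd_wA$ are the label sets of the lower faces of the lifted configuration $(a_e,w_e)_{e\in E}$. That is, a cell is the set of labels $e$ minimizing $w_e+u_e$, for some $u\in L$. Since $\one\in L$, the minimum can be taken to be zero. Writing $Z(v)=\{e: v_e=0\}$, we therefore have
\begin{equation}\label{eq:cells}
\begin{aligned}
\Theta&=\subd_wA=\{Z(v)\neq\varnothing : v\in w+L,\ v\ge0\},\\
\Theta^*&=\subd_{-w}A=\{Z(v)\neq\varnothing : v\in w+L,\ v\le0\}.
\end{aligned}
\end{equation}
The bounds~\eqref{eq:bounds} of any $L$-homogeneous ideal are formed with these subdivisions of the fixed configuration $A$. They are again $L$-homogeneous, because $\rho_\Delta$ fixes or kills each monomial.

\subsection{Initial ideals}

A vector $v\in\bR^E$ grades $S$ by giving $x_e$ the weight $v_e$. Let $[\,\cdot\,]_c$ be the projection onto the component of weight $c$, and let $S_{\ge c}$ be the span of the monomials of weight at least $c$. The \emph{initial form} $\init_vp$ of $p\ne0$ is its nonzero component of least weight, and $\init_vI$ is the linear span of the initial forms of elements of $I$. Those of weight $c$ are exactly the nonzero elements of the vector space $[I\cap S_{\ge c}]_c$, so
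\begin{equation}\label{eq:initial}
\init_vI=\bigoplus_{c\in\bR}\,[I\cap S_{\ge c}]_c .
\end{equation}

Moreover,
\begin{equation}\label{eq:shift}
\init_vI=\init_wI\qquad\text{for all }v\in w+L.
\end{equation}
Indeed, an initial form of $p\in I$ is a sum of initial forms of some of the $L$-homogeneous components of $p$. These components lie in $I$, and each has the same initial form for $v$ as for $w$.

\section{The two bounds}

Fix $w\in\bR^E$ and put $J=\init_wI$. Everything that follows rests on the summand $c=0$ of~\eqref{eq:initial}.

\begin{proposition}\label{prop:key}
For every cell $\Delta$ of $\Theta$ or $\Theta^*$,
\[
J\cap\bC[\Delta]=\rho_\Delta(J)=
\begin{cases}
I_\Delta&\text{if }\Delta\in\Theta,\\
I^\Delta&\text{if }\Delta\in\Theta^*.
\end{cases}
\]
\end{proposition}

\begin{proof}
Write $\Delta=Z(v)$ as in~\eqref{eq:cells} and grade $S$ by $v$. The nonzero entries of $v$ have the same sign, so the weight zero component of $S$ is $\bC[\Delta]$ and the projection onto it is $\rho_\Delta$. By~\eqref{eq:initial} and~\eqref{eq:shift},
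\[
J\cap\bC[\Delta]=\rho_\Delta(J)=\rho_\Delta(I\cap S_{\ge0}).
\]
If $v\ge0$, then $S_{\ge0}=S$. If $v\le0$, then $S_{\ge0}=\bC[\Delta]$.
\end{proof}

\begin{theorem}\label{thm:bounds}
Every $L$-homogeneous ideal $I$ satisfies $I_w\subseteq\init_wI\subseteq I^w$.
\end{theorem}

\begin{proof}
The proposition gives $I_\Delta\subseteq J$ for $\Delta\in\Theta$ and $J\subseteq\rho_\Delta^{-1}(I^\Delta)$ for $\Delta\in\Theta^*$.
\end{proof}

\begin{example}\label{ex:conic}
Take $I=\langle x_1x_3-x_2^2\rangle$, $L=\{u: u_1+u_3=2u_2\}$ and $w=(0,1,0)$, so that $J=\langle x_1x_3\rangle$. The only maximal cell of $\Theta$ is $Z(w)=\{1,3\}$, and $I_w=\langle x_1x_3\rangle$. The vectors $(0,0,-2)$ and $(-2,0,0)$ in $w+L$ give the maximal cells $\{1,2\}$ and $\{2,3\}$ of $\Theta^*$. Both have $I^\Delta=0$, and $I^w=\langle x_3\rangle\cap\langle x_1\rangle=J$.
\end{example}

\section{Limits over the face poset}

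We now prove Theorem~\ref{B}. Write $\conv\Delta$ for the convex hull of the points $a_e$ with $e\in\Delta$. We use the basic fact that a regular subdivision is a polyhedral subdivision \cite[Section~2.3]{DRS}: the intersection of two cells $\Delta,\Gamma$ is a cell or is empty, and
\begin{equation}\label{eq:subdivision}
\conv\Delta\cap\conv\Gamma=\conv(\Delta\cap\Gamma),\qquad
\bigcup_\Delta\conv\Delta=\conv A.
\end{equation}
As $\conv A$ is connected, any two cells are joined by a chain of cells in which neighbors meet.

Let $\Delta$ be a cell of $\Theta$ or $\Theta^*$. By Proposition~\ref{prop:key}, the map $\rho_\Delta$ descends to an idempotent endomorphism of $S/J$. Its image is the subalgebra $\bC[\Delta]/(J\cap\bC[\Delta])$, which is $R_\Delta$ or $R^\Delta$, respectively. For cells $\Delta\subseteq\Gamma$ we thus obtain inclusions $R_\Delta\subseteq R_\Gamma$ in the first case and surjections $\rho_\Delta\colon R^\Gamma\to R^\Delta$ in the second.

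\subsection{The colimit}

For $\Delta\in\Theta$, let $\widehat\Delta$ consist of $\Delta$ and of those labels $e$ that lie in no cell of $\Theta$ and satisfy $a_e\in\conv\Delta$. Set $\widehat\varnothing=\varnothing$. The algebras $\widehat R_\Delta=\bC[\widehat\Delta]/\langle I_\Delta\rangle$ form a diagram under the maps $x_e\mapsto x_e$. The extra variables cannot be omitted: in Example~\ref{ex:conic}, no $R_\Delta$ involves $x_2$.

\begin{theorem}\label{thm:colimit}
The maps $x_e\mapsto x_e$ identify $\varinjlim_{\Delta\in\Theta}\widehat R_\Delta$ with $S/I_w$.
\end{theorem}

\begin{proof}
A homomorphism from $\widehat R_\Delta$ to a $\bC$-algebra $T$ is the same as a function $\widehat\Delta\to T$ at which the polynomials in $I_\Delta$ vanish. A cocone is a family of such functions that is compatible with restriction. By~\eqref{eq:subdivision}, the sets $\widehat\Delta$ cover $E$ and satisfy $\widehat\Delta\cap\widehat\Gamma=\widehat{\Delta\cap\Gamma}$. Hence a cocone is the same as one function $E\to T$ at which every $I_\Delta$ vanishes, that is, a homomorphism $S/I_w\to T$.
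\end{proof}

\subsection{The limit}

The limit of the $R^\Delta$ is the algebra of families $(r_\Delta)\in\prod_{\Delta\in\Theta^*}R^\Delta$ such that $\rho_\Delta(r_\Gamma)=r_\Delta$ whenever $\Delta\subseteq\Gamma$.

\begin{theorem}\label{thm:limit}
The maps $\rho_\Delta$ identify $S/I^w$ with $\varprojlim_{\Delta\in\Theta^*}R^\Delta$.
\end{theorem}

\begin{proof}
The map $S/J\to\varprojlim R^\Delta$ has kernel $I^w/J$ by the definition of $I^w$, so we only need to show that it is onto. Choose any set $\cB$ of monomials that forms a basis of $S/J$. The map $\rho_\Delta$ fixes the elements of $\cB_\Delta=\cB\cap\bC[\Delta]$ and kills the other elements of $\cB$. Taking coefficients therefore identifies $S/J$ and $R^\Delta$ with the spaces of finitely supported functions on $\cB$ and $\cB_\Delta$, and turns $\rho_\Delta$ into restriction.

Let $(r_\Delta)$ belong to the limit. If $\Delta$ and $\Gamma$ meet, then $r_\Delta$ and $r_\Gamma$ agree on $\cB_\Delta\cap\cB_\Gamma=\cB_{\Delta\cap\Gamma}$. Otherwise their domains share at most the monomial $1$, and a chain of cells from $\Delta$ to $\Gamma$ shows that they agree there too. So these finitely many functions glue. Extending the result by zero to $\cB$ gives a preimage of $(r_\Delta)$.
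\end{proof}

\begin{remark}
Let $N\subseteq I^w$ be the Stanley--Reisner ideal spanned by the monomials that lie in no $\bC[\Delta]$ with $\Delta\in\Theta^*$. The proof shows that $\cB\cap N$ is a basis of $I^w/J$. Thus $I^w=\init_wI+N$, and the upper bound is exact precisely when $N\subseteq\init_wI$. Compare the presentation of limits in \cite[Theorem~6.6]{BR}.
\end{remark}

\section{Exactness and the secondary fan}

It remains to prove Theorem~\ref{C}. Let $\cone(A,\Theta)$ be the closure of the set of weights that induce $\Theta$. We use two standard facts \cite[Section~5.2]{DRS}. These cones form a fan, the \emph{secondary fan} $\Sec A$. If $w'\in\cone(A,\Theta)$, then every cell of $\Theta$ is contained in a cell of $\subd_{w'}A$.

For a homogeneous ideal $K$, let $h(K)$ be the sequence of dimensions of its components in the standard grading. We compare such sequences termwise. The summands in~\eqref{eq:initial} are the successive quotients of a filtration of the ideal, so passing to an initial ideal preserves $h$. By Theorem~\ref{thm:bounds}, we have $w\in\Omega(I)$ if and only if $h(I_w)=h(I)$, and $w\in\Omega^*(I)$ if and only if $h(I^w)=h(I)$.

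\begin{theorem}\label{thm:subfans}
If $w\in\Omega(I)$, then $\cone(A,\Theta)\subseteq\Omega(I)$. If $w\in\Omega^*(I)$, then $-\cone(A,\Theta^*)\subseteq\Omega^*(I)$. Hence $\Omega(I)$ and $\Omega^*(I)$ are supports of subfans of $\Sec A$ and $-\Sec A$.
\end{theorem}

\begin{proof}
Let $w'\in\cone(A,\Theta)$ and $K=I_{w'}$. Each $\Delta\in\Theta$ lies in a cell $\Gamma$ of $\subd_{w'}A$, so $I_\Delta=\rho_\Delta(I_\Gamma)\subseteq K_\Delta$. Theorem~\ref{thm:bounds}, applied to $K$, gives $I_w\subseteq K_w\subseteq\init_wK$. Applied to $I$, it gives $K\subseteq\init_{w'}I$. Therefore
\[
h(I_w)\le h(I_{w'})\le h(I).
\]

Now let $w'\in-\cone(A,\Theta^*)$ and $K=I^{w'}$. Each $\Delta\in\Theta^*$ lies in a cell $\Gamma$ of $\subd_{-w'}A$, so $K^\Delta\subseteq\rho_\Gamma(K)\subseteq I$, and thus $K^\Delta\subseteq I^\Delta$. Theorem~\ref{thm:bounds} gives $\init_wK\subseteq K^w\subseteq I^w$ and $\init_{w'}I\subseteq K$. Therefore
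\[
h(I^w)\ge h(I^{w'})\ge h(I).
\]

In either display, exactness at $w$ makes the outer terms equal, which forces exactness at $w'$. Since the cone in question contains $w$, each of the two sets is the union of those cones of the respective fan that it contains. These cones form a subfan.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMS}
G.~Balla, D.~Corey, I.~Makhlin and V.~Schleis,
\emph{Regular subdivisions, bounds on initial ideals, and categorical limits},
arXiv:2411.12819. Statement numbers refer to the version dated May 2025.

\bibitem{BR}
M.~Brun and T.~R\"omer,
\emph{On algebras associated to partially ordered sets},
arXiv:math/0507372.

\bibitem{BKR}
W.~Bruns, R.~Koch and T.~R\"omer,
\emph{Gr\"obner bases and Betti numbers of monoidal complexes},
arXiv:0707.4527.

\bibitem{Cor}
D.~Corey,
\emph{Initial degenerations of Grassmannians},
Selecta Math.\ (N.S.) \textbf{27} (2021), arXiv:1708.03060.

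\bibitem{DRS}
J.~A.~De Loera, J.~Rambau and F.~Santos,
\emph{Triangulations: Structures for Algorithms and Applications},
Algorithms and Computation in Mathematics 25, Springer, 2010.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem{Stu}
B.~Sturmfels,
\emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series 8, American Mathematical Society, 1996.

\bibitem{Zhu}
C.-G.~Zhu,
\emph{Degenerations of toric ideals and toric varieties},
J.~Math.\ Anal.\ Appl.\ \textbf{386} (2012), 613--618.

\end{thebibliography}

\end{document}
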